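# Every trisection comes from a gem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casali and Cristofori showed that a gem of a compact PL 4-manifold induces a quasi-trisection. We prove the converse: every quasi-trisection is induced by a crystallization. It follows that the generalized G-trisection genus equals the trisection genus for every closed 4-manifold. For trisections of type $(g;k,0,0)$, the crystallization can be chosen with a regular embedding of genus $2g-k$. We then construct efficient trisections of all elliptic surfaces $E(n)_p$. This gives infinitely many smooth structures on K3 with trisection genus 22 and regular genus 44, so regular genus is not finite-to-one on closed 4-manifolds. In contrast, bounded regular genus allows only finitely many fundamental groups.

## 1. Introduction

### 1.1 Setting

Manifolds are compact, connected and PL (equivalently, smooth). They need not be orientable unless we say so. Throughout, $M$ is a 4-manifold whose boundary is either empty, or connected and not a sphere.

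A *quasi-trisection* [CC1] is a decomposition $M=H_0\cup H_1\cup H_2$ into pieces with disjoint interiors such that:

- $H_1,H_2$ are 4-dimensional 1-handlebodies, of genera $k_1,k_2$;
- $H_0$ is a ball if $M$ is closed, and a collar of $\partial M$ otherwise;
- $U=H_0\cap H_1$, $V=H_0\cap H_2$ and $Y=H_1\cap H_2$ are 3-manifolds whose common boundary is the closed connected surface $\Sigma=H_0\cap H_1\cap H_2$;
- $U$ and $V$ are handlebodies, of genus $g$.

It is a *B-trisection* if $Y$ is also a handlebody. A $(g;k_0,k_1,k_2)$-*trisection* of a closed manifold [GK, MN] is defined like a B-trisection, except that $H_0$ is a 1-handlebody of any genus $k_0$. The least possible $g$ is the trisection genus $g_T(M)$. A trisection is *efficient* if all $k_i=0$. In that case $M$ is simply connected and $g=b_2(M)=g_T(M)$.

Let $\Gamma$ be a connected 5-regular graph with a proper edge-coloring by $0,\dots,4$. An *$S$-residue* is a component of the subgraph with colors in $S$, and $n_S$ is the number of $S$-residues. We write $\hat c$ for the complement of $\{c\}$.

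The graph $\Gamma$ is dual to a vertex-labelled 4-dimensional complex $K(\Gamma)$. It is a *gem* of $M$ if $K(\Gamma)$ is $M$ with its boundary coned off. It lies in the class $G_s^{(4)}$ if $n_{\hat4}=1$ and all vertices labelled $0,1,2,3$ have spherical links. A gem is a *crystallization* if all $n_{\hat c}=1$.

We always use the cyclic order $(0,1,2,3,4)$, since other orders amount to renaming the colors. Define $\rho(\Gamma)$ by
$$2-2\rho(\Gamma)=\sum_{i\in\mathbb Z_5}n_{i,i+1}-\tfrac32|\Gamma|,$$
where $|\Gamma|$ is the number of vertices. The *regular genus* $\mathcal G(M)$ is the minimum of $\rho$ over all gems of $M$.

### 1.2 Previously known results

The main theorem of [CC1], building on [BHRT, ST], associates a quasi-trisection $\mathcal T(\Gamma)$ to each gem $\Gamma\in G_s^{(4)}$. If it is a B-trisection, it is called a *gem-induced trisection*. The strongest related results I know are the following.

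1. A closed orientable 4-manifold has *some* gem-induced trisection if and only if it has a handle decomposition without 3-handles. The genus is bounded in terms of a Kirby diagram [CC1, CC2].

2. In [CC3], *generalized* gem-induced trisections are obtained from $\mathcal T(\Gamma)$ by moving neighborhoods of 4-colored edges into $H_0$. Their least genus $g_{GT}$ satisfies $g_T\le g_{GT}\le\mathcal G$ for closed manifolds.

3. For closed $M$, Basak and Casali [BC] proved
$$\mathcal G(M)\ge 2\chi(M)+5\operatorname{rk}\pi_1(M)-4.\tag{1}$$
A crystallization is *weak simple* if $n_{i,i+2,i+4}=1$ for all $i$. If a closed $M$ has a weak simple crystallization inducing a trisection, then $g_T=b_2=\frac12\mathcal G$ [CC1].

4. Efficient trisections exist for K3 [ST], and for the elliptic surfaces $E(n)$, the Horikawa surfaces $H(n)$ and complete intersections [LM]; see also [Is]. Baykur and Saeki [BS] found exotic families with non-efficient trisections of a common genus.

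It is asked in [CC1] whether the regular genus and the G-trisection genus are finite-to-one on closed 4-manifolds. That paper also recalls Meier's question [Me, Question 4.2] of whether infinitely many manifolds can have efficient trisections of the same genus.

### 1.3 New results

Say that $\Gamma$ *induces* $\mathcal T$ if a homeomorphism carries $\mathcal T(\Gamma)$ to $\mathcal T$, piece by piece.

**Theorem A.**

1. *Every quasi-trisection of $M$ is induced by a crystallization in $G_s^{(4)}$. In particular, the gem-induced trisections are exactly the B-trisections.*
2. *Every trisection of a closed 4-manifold is, up to homeomorphism, a generalized gem-induced trisection. Hence $g_{GT}(M)=g_T(M)$ for every closed $M$.*

**Theorem B.** *Let $M$ be orientable. Every genus $g$ B-trisection of $M$ with $k_1=k$ and $k_2=0$ is induced by a crystallization with $\rho=2g-k$. Thus a closed manifold with a $(g;k,0,0)$-trisection has $\mathcal G\le 2g-k$.*

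*Every efficient trisection is induced by a weak simple crystallization, and its manifold has $\mathcal G=2b_2$.*

The last sentence is the converse of the result of [CC1] in item 3. It determines the regular genus of all the complex surfaces in item 4.

**Theorem C.** *For all $n,p\ge1$, the elliptic surface $E(n)_p$ has an efficient trisection. Hence*
$$g_T(E(n)_p)=g_{GT}(E(n)_p)=12n-2,\qquad \mathcal G(E(n)_p)=24n-4 .$$
*In particular, infinitely many pairwise non-diffeomorphic manifolds homeomorphic to K3 have gem-induced $(22;0,0,0)$-trisections and regular genus $44$.*

This answers both finiteness questions of [CC1] negatively and Meier's question positively.

**Theorem D.** *If $M$ is closed, then $\pi_1(M)$ has a presentation with at most $5\mathcal G(M)$ generators and relators of length at most $5$. So only finitely many groups occur for each value of $\mathcal G$. Moreover,*
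$$|\operatorname{Tor}H_1(M)|\le 5^{5\mathcal G(M)/2}.$$
*Consequently $\mathcal G$ is not bounded above by any function of $g_T$.*

So the bound of Theorem B does not extend to arbitrary trisections.

## 2. Spines and patterns

The *spine* of a quasi-trisection or trisection is the triple $(U,V,Y)$, glued along $\Sigma$. Every homeomorphism between boundaries of 4-dimensional 1-handlebodies extends over them ([LP]; [MN] in the non-orientable case). Therefore:

> **(LP)** A homeomorphism of spines extends to a homeomorphism of the decomposed 4-manifolds.

An *abstract spine of type $(k_1,k_2)$* is a triple $(U,V,Y)$ of 3-manifolds with common connected boundary $\Sigma$, where $U,V$ are handlebodies and $U\cup Y$, $V\cup Y$ bound 4-dimensional 1-handlebodies of genera $k_1$, $k_2$.

### 2.1 Admissible graphs

Call $\Gamma$ *admissible* if every residue with three colors represents $S^2$. Equivalently, all vertex links of $K(\Gamma)$ are closed 3-manifolds.

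Let $K_{ij}\subset K(\Gamma)$ be the connected graph spanned by the vertices labelled $i$ and $j$, and put
$$a_{ij}=b_1(K_{ij})=n_{\widehat{\{i,j\}}}-n_{\hat i}-n_{\hat j}+1 .$$
Let $\rho_{\hat i}\ge0$ be the sum of the regular genera of the $\hat i$-residues, for the induced cyclic order. For admissible $\Gamma$,
$$\rho=\rho_{\hat i}+\rho_{\widehat{i+2}}+a_{i,i+2}\qquad(i\in\mathbb Z_5).\tag{2}$$
This formula is known (see [CC1, §6]). To check it for $i=0$, add the Euler characteristic formulas for $\Gamma_{\hat0}$ and $\Gamma_{\hat2}$, subtract the one for $\Gamma$, and use $n_{13}+n_{34}+n_{14}-\frac12|\Gamma|=2n_{134}$.

The alternating sum of (2) over the pairs $41,13,30,02,24$ gives
$$\rho=2\rho_{\hat4}-a_{02}-a_{13}+a_{03}+a_{14}+a_{24}.\tag{3}$$

Let $x_0,\dots,x_4$ be the barycentric coordinates on $K(\Gamma)$. The construction of [CC1] divides $K(\Gamma)$ into the sets $\widehat H_0,H_1,H_2$ on which, respectively, $x_4$, $x_0+x_2$, $x_1+x_3$ is the largest of these three numbers. This makes sense for every admissible $\Gamma$. Denote the pairwise intersections by $U(\Gamma),V(\Gamma),Y(\Gamma)$ as above.

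Their common boundary $\Sigma(\Gamma)$ is obtained from $\Gamma_{\hat4}$ by filling its $\{0,1\}$-, $\{1,2\}$-, $\{2,3\}$- and $\{0,3\}$-cycles with discs. The set $\{x_0=x_2\}$ meets $U(\Gamma)$ in discs bounded by the $\{1,3\}$-cycles. These cut $U(\Gamma)$ into cones on the surfaces of the $\{0,1,3\}$- and $\{1,2,3\}$-residues, which are balls.

So if $n_{\hat4}=1$, then $U(\Gamma)$ is the handlebody determined by the $\{1,3\}$-cycles. Likewise $V(\Gamma)$ is the handlebody determined by the $\{0,2\}$-cycles.

**Lemma 1.** *Suppose $\Gamma$ is admissible, $n_{\hat4}=1$, and $(U(\Gamma),V(\Gamma),Y(\Gamma))$ is an abstract spine of type $(k_1,k_2)$. Then $a_{02}\le k_1$ and $a_{13}\le k_2$. If both are equalities, then $\Gamma\in G_s^{(4)}$.*

*Proof.* The set $H_1$ is a regular neighborhood of $K_{02}$. Its frontier $U(\Gamma)\cup Y(\Gamma)$ is obtained from the links of the vertices of $K_{02}$ by removing balls and gluing one pair of spheres for each edge. Hence
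$$F_{k_1}\cong F_{a_{02}}*\big(\mathop{*}_{v\in K_{02}}\pi_1(\operatorname{lk}v)\big).$$
By Grushko's theorem $a_{02}\le k_1$. If equality holds, the links are simply connected, so they are spheres by the Poincaré conjecture (Perelman). The same argument applies to $K_{13}$. ∎

### 2.2 Patterns

A *pattern* on a 3-manifold $W$ with nonempty boundary is a pair $A,B$ of transverse, properly embedded, possibly disconnected surfaces, together with labels. The components of $W\setminus A$ are labelled $0$ or $2$, and the label changes across $A$. The components of $W\setminus B$ are labelled $1$ or $3$, and the label changes across $B$.

The pattern is *planar* if all components of $A$, $B$, $\partial W\setminus\partial A$ and $\partial W\setminus\partial B$ are planar surfaces. It is *cellular* if the closures of the components

- of $A\cap B$, $\partial A\setminus\partial B$ and $\partial B\setminus\partial A$ are arcs;
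- of $A\setminus B$, $B\setminus A$ and $\partial W\setminus(A\cup B)$ are discs, called *walls*;
- of $W\setminus(A\cup B)$ are balls, called *chambers*.

The 1-skeleton of a cellular pattern is a 5-colored graph with vertex set $\partial A\cap\partial B$. Arcs of $A\cap B$ get color 4. Arcs of $\partial A$ get their label $1$ or $3$, and arcs of $\partial B$ get their label $0$ or $2$.

**Lemma 2.** *Every admissible $\Gamma$ is the graph of a planar cellular pattern on $Y(\Gamma)$. Conversely, the graph $\Gamma$ of a planar cellular pattern on $W$ is admissible, and $W\cong Y(\Gamma)$ by a homeomorphism preserving the patterns. The dual graphs of $A$ and $B$ in $W$ are $K_{02}$ and $K_{13}$.*

*Proof.* In any cellular pattern, the components of $\partial A$ and $\partial B$ are the $\{1,3\}$- and $\{0,2\}$-cycles. The other bicolored cycles are exactly the boundaries of walls. The chambers correspond to the $\{i,j,4\}$-residues with $i\in\{0,2\}$ and $j\in\{1,3\}$. Thus the colored graph determines the regular cell complex $W$ and its pattern.

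The surfaces represented by the three-colored residues are the boundaries of the chambers, together with the capped-off components of $A$, $B$, $\partial W\setminus\partial A$ and $\partial W\setminus\partial B$. So planarity is equivalent to admissibility. The components of $A$ correspond to the $\{1,3,4\}$-residues, and those of $W\setminus A$ to the $\hat0$- and $\hat2$-residues. This identifies the dual graph of $A$ with $K_{02}$. The case of $B$ is symmetric.

It remains to find the pattern on $Y(\Gamma)$. In each simplex, $Y(\Gamma)$ is a cube with coordinates
$$\Big(\frac{x_0}{x_0+x_2},\ \frac{x_1}{x_1+x_3},\ x_4\Big)\in[0,1]^2\times[0,\tfrac13].$$
Its top face lies in $\Sigma(\Gamma)$, and its other five faces lie in the five facets of the simplex. Put $A=\{x_0=x_2\}$ and $B=\{x_1=x_3\}$, and label each side by the index of the smaller coordinate. Each cube contains one point of $\partial A\cap\partial B$, and the 1-skeleton is $\Gamma$. Each wall is a cone on a bicolored cycle. Each chamber is a cone on the surface of a three-colored residue, hence a ball. ∎

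Let $e$ be a $c$-colored edge whose ends lie in different $\hat c$-residues. *Cancelling* $e$ means deleting its ends and welding the hanging edges of equal color. This is the classical 1-dipole move [FGG]. For $|S|\ge2$, it lowers $n_S$ by one if $c\notin S$ and preserves $n_S$ otherwise. So it preserves $\rho$ and all $a_{ij}$.

**Lemma 3.** *Let $\Gamma$ be the graph of a planar cellular pattern on $W$, and let $\Gamma'$ result from cancelling $e$.*

1. *If $c=4$, then $\Gamma'$ is the graph of the planar cellular pattern obtained by drilling the arc $e$ out of $W$.*
2. *If $c\ne4$ and $n_{\hat4}=1$, then $\Gamma'$ is admissible and has the same triple $(U,V,Y)$ as $\Gamma$, up to homeomorphism.*

*Proof.* In case 1, drill out $e$. In case 2 we may assume $c=0$, so $e\subset\partial B$ joins two different components of $A$. Change the label from 0 to 2 on a small neighborhood of $e$. This replaces those two components by their boundary sum along $e$.

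In both cases, the cells properly containing $e$ are trimmed, and the other cells at the two ends of $e$ are joined in pairs. The members of each pair are distinct, because the ends lie in different $\hat c$-residues. So the new pattern is cellular, with graph $\Gamma'$.

The surfaces in the definition of planarity are only cut along arcs or joined by boundary sums of distinct components. So they stay planar. Finally, in case 2, $W$ and $B$ are unchanged, and $\partial A$ changes by a band sum of two meridians of $U$. So it still determines $U$. ∎

Lemma 1, (LP) and repeated use of Lemma 3(2) give the following criterion.

**Lemma 4.** *Let $\mathcal T$ be a quasi-trisection. Suppose $\Gamma$ is admissible, $n_{\hat4}=1$, the triple of $\Gamma$ is homeomorphic to the spine of $\mathcal T$, and $a_{02}=k_1$, $a_{13}=k_2$. Then $\mathcal T$ is induced by $\Gamma$, and also by a crystallization in $G_s^{(4)}$ with the same $\rho$ and the same $a_{ij}$.* ∎

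## 3. Proof of Theorem A

**Proposition 5.** *Let $(U,V,Y)$ be an abstract spine of type $(k_1,k_2)$, and let $\tau_1,\dots,\tau_l$ be disjoint properly embedded arcs in $Y$. There are a graph $\Gamma\in G_s^{(4)}$ with $a_{02}=k_1$ and $a_{13}=k_2$, and a homeomorphism from $(U,V,Y)$ to the spine of $\mathcal T(\Gamma)$ taking each $\tau_j$ to a 4-colored edge.*

*Proof.* **Step 1: two planar surfaces.** View $U\cup Y$ as the boundary of a ball with $k_1$ one-handles, and take two parallel copies of each belt sphere. Make these spheres transverse to a core graph of $U$. Add a small sphere around an interior point of each edge of that graph. After an isotopy, the spheres meet $U$ in discs that cut $U$ into balls. The dual graph of the sphere system is bipartite and has first Betti number $k_1$.

Let $A$ be the part of the spheres lying in $Y$. Its components are planar, and $\partial A$ consists of meridians of $U$ cutting $\Sigma$ into planar pieces. A sphere minus disjoint discs is connected, and each of the balls in $U$ meets $\Sigma$ in a connected surface. So $A\subset Y$ has the same dual graph as the sphere system. Label the two sides of $A$ by $0$ and $2$.

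Construct $B\subset Y$ in the same way from $V\cup Y$, with labels $1$ and $3$.

**Step 2: a cell structure.** Using a bicollar, choose a PL map $f:Y\to[-1,1]$ whose levels $f^{-1}(t)$, $|t|<1$, are parallel copies of $A$. Triangulate $Y$ so that $f$ is linear on simplices and $B$ and the $\tau_j$ are subcomplexes. Replace $A$ by a level containing no vertex.

Cone off $\Sigma$, $\partial A$ and $\partial B$ to a point $o$. This gives a simplicial complex $T$ containing $\widehat A$ and $\widehat B$. Here $\widehat B$ is a subcomplex, while $\widehat A$ meets simplices in hyperplane sections and contains no edge of $T$. Cutting $T$ along $\widehat A$ gives a complex $T'$ of convex polytopes.

**Step 3: a cellular pattern.** We inflate the cells, in the spirit of the filling Dehn spheres of Montesinos and Vigara. Perform the following operations at successively much smaller scales.

(a) Remove a small open conical neighborhood of every vertex of $T'$, including $o$. The result $W$ is a copy of $Y$ with some interior balls removed. Restrict $\widehat A$ and $\widehat B$ to $W$.

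(b) For each edge of $T'$ contained in an edge of $T$, take a thin solid *tube* around its intersection with $W$. Add the frontier annulus of the tube to $A$, and exchange the labels $0,2$ inside it. The tubes are disjoint from each other and from $\widehat A$.

(c) For each triangle $t$ of $T$ not in $\widehat B$, shrink the disc $t\cap W$ slightly away from $\partial t$, so that its free sides run lengthwise inside the tubes. Thicken it to a very thin *plate*. Add the frontier of the plate to $B$, and exchange the labels $1,3$ inside it. The plates are disjoint from each other and from $\widehat B$.

We check that the resulting pattern is cellular. Within a tube, it is the product of an interval and a disc cut by disjoint arcs. There is one arc for each plate entering the tube, and one more if the edge lies in $\widehat B$. There is at least one arc, since every edge of $T$ lies in a triangle. So all pieces in a tube or on its boundary are cells.

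Outside the tubes there are two kinds of chambers.

- Each 3-cell of $T'$ gives a copy of that polytope, truncated at all its vertices and along those edges that lie in edges of $T$. The facets created at vertices lie in $\partial W$. The facets created along edges, and any facet coming from $\widehat A$, lie in $A$. The remaining facets lie in $B$.
- Each 2-cell of $T'$ inside a triangle carrying a plate gives a prism over the truncated 2-cell. Its top and bottom lie in $B$, and its sides lie alternately in $A$ and $\partial W$.

In both cases, adjacent facets lie in different members of $\{A,B,\partial W\}$. So the walls are exactly these facets, and the pattern is cellular.

The pattern is also planar. Old components of $A$ and $B$ have only been punctured, new components lie in boundaries of balls, and the new curves on $\Sigma$ bound discs in $\Sigma$. Puncturing does not change the dual graphs, and each tube or plate adds a leaf. By Lemma 2, the graph of the pattern is admissible, with $a_{02}=k_1$ and $a_{13}=k_2$.

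**Step 4: removing the punctures.** Extend $\tau_j$ to a loop through $o$, passing through vertices $o,w_1,\dots,w_r,o$ of $T'$. The tube around each edge of this loop carries a parallel 4-colored edge. Choose such edges $e_{j,0},\dots,e_{j,r}$.

Consider the connected graph whose nodes are the components of $\partial W$ and whose edges are the 4-colored edges. The $e_{j,i}$ with $i\ge1$ form a forest in it. Extend this forest to a spanning tree, which necessarily omits every $e_{j,0}$. Cancel the edges of the tree one at a time, using Lemma 3(1). We obtain a planar cellular pattern on a manifold $W'$ with connected boundary. Let $\Gamma$ be its graph.

The removed balls and tunnels form disjoint 3-balls in $Y$, each meeting $\Sigma$ in one small disc. Pushing them back to $\Sigma$ identifies $W'$ with $Y$. Each small disc met $\partial A$ in a single arc, so the disc replacing it meets the new $\partial A$ in a single arc and possibly some circles. Thus $\partial A$ has changed only by isotopy and by adding inessential circles. The same holds for $\partial B$. The triple of $\Gamma$ is therefore $(U,V,Y)$.

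Pushing back drags an end of $e_{j,0}$ along $e_{j,1},\dots,e_{j,r}$. So the arcs $e_{j,0}$ become simultaneously isotopic to the $\tau_j$. This isotopy extends over collars in $U$ and $V$.

Cancellation preserves $a_{02}$ and $a_{13}$, so $\Gamma\in G_s^{(4)}$ by Lemma 1. ∎

*Proof of Theorem A.* Part 1 follows from Proposition 5 with $l=0$ and Lemma 4.

For part 2, let $(U',V',Y')$ be the spine of a $(g;k_0,k_1,k_2)$-trisection. Heegaard splittings of the boundary of a 4-dimensional 1-handlebody are standard ([Wa]; [MN] in the non-orientable case). So the central surface contains $k_0$ disjoint, jointly non-separating curves $\delta_j$ that bound discs in both $U'$ and $V'$.

Cut $U'$ and $V'$ along these discs to get handlebodies $U$ and $V$. Attach 2-handles to $Y'$ along the $\delta_j$ to get $Y$, and let $\tau_j$ be their cocores. Then
$$U\cup V\cong S^3,\qquad U\cup Y\cong U'\cup Y',\qquad V\cup Y\cong V'\cup Y'.$$
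Proposition 5 gives a gem $\Gamma$ of a closed manifold, with spine $(U,V,Y)$, in which the $\tau_j$ are 4-colored edges.

Move neighborhoods of these edges into $H_0$. This drills the $\tau_j$ out of $Y$. It also adds to each of $U$ and $V$ one 1-handle for each $j$, with cocore bounded by the meridian $\delta_j$ of $\tau_j$. The result is a generalized gem-induced trisection with spine $(U',V',Y')$. By (LP), it is homeomorphic to the given trisection. ∎

## 4. Proof of Theorem B

The preceding construction gives no control of $\rho$, so we use a different one. It combines the classical passage from Heegaard diagrams to gems by doubling curves with Lins's switching of edge pairs [Li].

Choose cut systems $\alpha,\beta,\gamma$ on $\Sigma$ for $U,V,Y$. By [Wa], we may assume that $\gamma_1,\dots,\gamma_k$ are disjoint from $\alpha$ and bound discs in $U$.

**Step 1: a graph on $\Sigma$.** Remove open annular neighborhoods of $\gamma_1,\dots,\gamma_k$. Cellulate the rest so that each $\gamma_i$, $i>k$, is a single loop edge at a vertex $v_i$, and the $2(g-k)$ faces adjacent to these loops are distinct. If $g=0$, use any cellulation with an edge.

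Delete these loops and call the remaining graph $G_0$. Its faces in $\Sigma$ are discs and $k$ annuli. For $i>k$, the curve $\gamma_i$ meets $G_0$ only at $v_i$, and it joins two corners of a disc face $f_i$. The $f_i$ are distinct.

Isotope $\alpha$ into a ribbon neighborhood of $G_0$, running along its edges. Add to $\alpha$ one outermost curve parallel to each boundary component of this neighborhood. The added curves bound discs in $U$. Replace each edge by as many parallel edges as it carries strands of $\alpha$, and call the result $G_1$.

Isotope $\beta$ to be transverse to $G_1$, so that every component meets $G_1$ and each annular face is crossed from side to side by an arc of $\beta$. Add to $\beta$ a small circle around every vertex of $G_1$. Subdivide the edges so that each is crossed exactly once, and call the result $G$.

Now $\alpha$ runs exactly once along each edge of $G$, and $\beta$ crosses each edge exactly once.

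**Step 2: a colored graph $\Gamma_0\subset\Sigma$.** Thickening $G$ divides $\Sigma$ into vertex discs, edge rectangles and face pieces. Choose a neighborhood $N_\alpha$ of $\alpha$ consisting of all rectangles and of disjoint bands in the vertex discs. Choose a neighborhood $N_\beta$ of $\beta$ consisting of all rectangles and of disjoint bands in the face pieces.

The vertices of $\Gamma_0$ are the corners of the rectangles. Its edges are as follows.

| Color | Edges |
|---|---|
| 0 | free sides of the $\beta$-bands |
| 1 | sides of rectangles lying on face pieces |
| 2 | sides of rectangles lying on vertex discs |
| 3 | free sides of the $\alpha$-bands |
| 4 | arcs where a vertex disc meets a face piece |

The faces of $\Gamma_0$ are the $\beta$-bands, the rectangles, the $\alpha$-bands, the remaining parts of the vertex discs, and the remaining parts of the face pieces. All are discs. They are bounded by the $\{0,1\}$-, $\{1,2\}$-, $\{2,3\}$-, $\{3,4\}$- and $\{4,0\}$-cycles, respectively. Hence $\rho(\Gamma_0)=g$.

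The 4-colored edges correspond to the corners of $G$ and have two properties.

- **(P1)** Every 4-edge bounds a bigon face with a 0-edge or a 3-edge. At a vertex of $G_1$ this comes from the small $\beta$-circle. At a subdivision vertex it comes from the single $\alpha$-band.
- **(P2)** Each of the two 4-edges crossed by $\gamma_i$, $i>k$, bounds bigons of both kinds. The second bigon comes from the outermost $\alpha$-curve around $f_i$.

By (P1), deleting the 4-edges only merges bigons into neighboring faces. So $\Lambda=(\Gamma_0)_{\hat4}$ is cellularly embedded in $\Sigma$, and in particular it is connected. Its $\{1,3\}$-cycles form $\partial N_\alpha$ and its $\{0,2\}$-cycles form $\partial N_\beta$.

**Step 3: switching.** For $i>k$, let $D_i$ be the vertex disc of $v_i$ and $F_i$ the face piece of $f_i$. Let $uw$ and $u'w'$ be the two 4-edges crossed by $\gamma_i$, with $u,u'$ on its left. Replace them by new 4-edges $uu'$ and $ww'$. Doing this for all $i>k$ gives a graph $\Gamma$ with $\Gamma_{\hat4}=\Lambda$.

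By (P2), each switch lowers $n_{34}$ and $n_{04}$ by one. Therefore
$$\rho(\Gamma)=g+(g-k).\tag{4}$$

**Step 4: $\Gamma$ is admissible.** The surface represented by a three-colored residue of $\Gamma_0$ is its ribbon neighborhood in $\Sigma$, capped off. Except for the colors $\{1,2,4\}$, each such residue lies in a planar subsurface:

- a residue without color 4 lies in a piece of $\Sigma$ cut along $\partial N_\alpha$ or along $\partial N_\beta$;
- a $\{1,3,4\}$-residue lies in the exterior of $N_\alpha$, and a $\{0,2,4\}$-residue in the exterior of $N_\beta$;
- a $\{2,3,4\}$-residue lies in a vertex disc, and a $\{0,1,4\}$-residue in a face piece;
- a $\{0,3,4\}$-residue lies in a closed face of $\Lambda$.

All of these represent spheres. The $\{1,2,4\}$-residue represents $\Sigma$ compressed along $\gamma_1,\dots,\gamma_k$.

Now consider the switches. Take one of the spherical residues whose colors include $\{2,4\}$ or $\{1,4\}$. The two old edges lie on a common face, bounded by $\partial D_i$ or $\partial F_i$. The new edges can be drawn disjointly across that face without changing the cyclic orders at the vertices. These faces are distinct for distinct $i$, so the resulting residues are spherical.

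For the colors $\{0,3,4\}$, property (P2) shows that each switch joins two order-two residues. The resulting residue has 4 vertices, 6 edges and 4 faces, so it is a sphere.

For the colors $\{1,2,4\}$, the switch cuts the surface along $\gamma_i$ and closes each side by identifying the arc in $D_i$ with the arc in $F_i$. The final surface is $\Sigma$ compressed along all of $\gamma$, which is a sphere.

So $\Gamma$ is admissible, with $\Sigma(\Gamma)=\Sigma$, $U(\Gamma)=U$ and $V(\Gamma)=V$.

**Step 5: $Y(\Gamma)=Y$.** By Lemma 2, $Y(\Gamma)$ is built on a collar of $\Sigma$ with a 1-handle for each 4-edge, a 2-handle for each $\{c,4\}$-cycle, and some 3-handles.

By (P1), each unswitched 4-edge cancels against a bigon. Each new edge then cancels against its $\{2,4\}$-cycle, which bounds one half of $D_i$ and contains no other new edge. Only 2- and 3-handles remain, so $Y(\Gamma)$ is a handlebody.

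The bigons also show that each unswitched 4-edge is homotopic in $Y(\Gamma)$, relative to its ends, to its drawing on $\Sigma$. For $i\le k$, a boundary component of the annular face piece around $\gamma_i$ is a $\{1,4\}$-cycle with no switched edge. So $\gamma_i$ is null-homotopic in $Y(\Gamma)$.

For $i>k$, the edge $uu'$ is homotopic across its $\{2,4\}$-wall to the left arc of $\partial D_i$. It is also homotopic across its $\{1,4\}$-wall to the left arc of $\partial F_i$. These two arcs form a loop homotopic to $\gamma_i$, so $\gamma_i$ is again null-homotopic.

By Dehn's lemma, $\gamma$ is a cut system for $Y(\Gamma)$. Thus $Y(\Gamma)\cong Y$ relative to $\Sigma$.

**Step 6: conclusion.** Lemma 1 gives $a_{13}=0$ and $a_{02}\le k$. Since $\rho_{\hat4}=g$, equations (3) and (4) give
$$a_{02}=k+a_{03}+a_{14}+a_{24}.$$
Hence $a_{02}=k$ and $a_{03}=a_{14}=a_{24}=0$. Lemma 4 now provides the required crystallization. For a closed manifold the three sectors can be permuted, so this covers every $(g;k,0,0)$-trisection.

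For an efficient trisection, all $a_{i,i+2}$ vanish, which says that the crystallization is weak simple. It has $\rho=2b_2(M)$, and (1) gives $\mathcal G(M)\ge2b_2(M)$. ∎

## 5. Proof of Theorem C

We use the standard passage from handles to trisections ([GK, Lemma 14]; see [MSZ, §4]).

> Suppose a closed oriented 4-manifold has one 0-handle, $m$ two-handles, one 4-handle and no other handles. Suppose the attaching link together with $m-1$ arcs, called tunnels, forms a connected graph whose exterior in $S^3$ is a handlebody. Then the manifold has an $(m;0,0,0)$-trisection.

The existence of such tunnels depends only on the link exterior. It is known from work of Gompf that $E(n)_p$ needs no 1- or 3-handles (see [GS, §8.3]). The new point is the tunnel system. Put $m=12n-2$.

**Step 1: handles for $E(n)$.** On $T^2=(\mathbb R/\mathbb Z)^2$, consider the curves and points
$$h=\{y=0\},\qquad \ell_i=\{x=i/3\}\quad(i=0,1,2),$$
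$$q_-=(\tfrac16,\tfrac12),\qquad q_+=(\tfrac12,\tfrac12),\qquad q=(\tfrac56,\tfrac12).$$
The surface $E(n)$ is a Lefschetz fibration over $S^2$ with a section through $q$. Its $12n$ vanishing cycles in $T^2\setminus\{q\}$ are alternately $h$ and $\ell_0$ [GS, Chapter 8].

Split the base into two discs, the second containing the last two critical values. Over the second disc, the exterior of the section is a Lefschetz fibration with punctured torus fiber and vanishing cycles $h,\ell_0$. This is a 4-ball. The neighborhood of the section over that disc is a 2-handle attached to the part over the first disc.

So $E(n)$ consists of $T^2\times D^2$, a 4-handle, and 2-handles attached along the following curves in $T^3=T^2\times S^1$:

- the curve $s=\{q\}\times S^1$;
- curves $v_1,\dots,v_m$ in levels $0<z_1<\dots<z_m<1$, with framing $-1$ relative to the levels.

Here $v_j$ is a copy of $h$ for odd $j$, and a copy of $\ell_0$ for even $j\neq4$. We take $v_4$ to be a copy of $\ell_2$, which is isotopic to $\ell_0$ in $T^2\setminus\{q\}$.

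**Step 2: the logarithmic transform.** The manifold $E(n)_p$ is obtained by regluing $T^2\times D^2$ so that its meridian has class $(0,1,p)\in H_1(T^3)$. Its diffeomorphism type depends only on the multiplicity $p$ [GS, §8.3].

Let $c$ be a copy of $\ell_1$ in a level between $z_2$ and $z_3$. The annulus
$$R=[\tfrac16,\tfrac12]\times\{\tfrac12\}\times S^1$$
has boundary curves $s_\pm=\{q_\pm\}\times S^1$. It meets $c$ once and misses $s$ and all the $v_j$.

Let $\varphi$ be the $p$-fold twist along $R$ in the $S^1$ direction. It is a homeomorphism of the exterior of $s_+\cup s_-$, supported near $R$. The curve $c_p=\varphi(c)$ lies on the torus $\{x=\frac13\}$ and has class $(0,1,p)$.

This torus misses $s$ and meets $v_1$ in one point. So $c_p$ can be straightened in the complement of $v_1\cup s$. Then $v_1,s,c_p$ are disjoint straight circles whose classes form a basis of $H_1(T^3)$. We can therefore choose the new gluing so that

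- $c_p=\{\mathrm{pt}\}\times\partial D^2$;
- $v_1$ and $s$ are the two coordinate circles of the punctured torus $T_0=T^2\setminus\nu(\mathrm{pt})$, placed over different points of $\partial D^2$.

The new $T^2\times D^2$ is $T_0\times D^2$ together with a 2-handle whose belt circle is $c_p$. The handles along $v_1$ and $s$ cancel the two 1-handles of $T_0\times D^2$. This leaves a decomposition of $E(n)_p$ with one 0-handle, $m$ two-handles and one 4-handle.

Let $N$ be obtained from $T^3$ by the framed surgeries on $v_1$ and $s$. The exterior of the attaching link in $S^3$ is the exterior of $c_p\cup v_2\cup\dots\cup v_m$ in $N$. Applying $\varphi^{-1}$ identifies it with the exterior of
$$L=c\cup v_2\cup\dots\cup v_m$$
in a manifold $N'$ obtained from $N$ by Dehn surgeries on $s_+$ and $s_-$. The slopes of these last two surgeries will not matter.

**Step 3: the first three tunnels.** Let $P$ be $T^2$ minus small open discs around $q,q_+,q_-$. Surgery on $v_1$ only changes the monodromy by a Dehn twist. So $N'$ is a $P$-bundle over the circle with three solid tori $X,X_+,X_-$ filled in. The surgery on $s$ is integral, so the boundary curve of $P$ around $q$ is a longitude of $X$.

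Join $v_3$ to $v_2$, $c$ and $v_4$ by vertical tunnels over the three points $h\cap\ell_i$. Call the resulting graph $\Theta$. Let $I$ be an interval slightly larger than $[z_2,z_4]$.

The graph $h\cup\ell_0\cup\ell_1\cup\ell_2$ cuts $T^2$ into three rectangles, each containing one of $q,q_+,q_-$. So $P$ collapses to this graph, and $P\times I$ is a regular neighborhood of $\Theta$.

The exterior $Z$ of $\Theta$ is therefore $P\times J$, for an interval $J$, with $X,X_+,X_-$ attached along the three annuli $\partial P\times J$. Attaching $X$ along a longitudinal annulus does not change the homeomorphism type, so we may ignore it. Three arcs with ends on the boundary curve around $q$ cut $P$ into collars of its other two boundary curves. Their products with $J$ are discs that cut $Z$ into copies of $X_+$ and $X_-$. Hence $Z$ is a handlebody.

**Step 4: the remaining tunnels.** The curves $v_5,\dots,v_m$ lie in successive levels of a product region above $P\times I$. Perturb them within their levels so that their projections to $P$ are in general position.

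Join each $v_j$, $j\ge5$, to the top of $P\times I$ by a vertical arc $t_j$ whose projection misses the other projected curves. Continue $t_j$ to $\Theta$ through the collar structure of the regular neighborhood. We now have $3+(m-4)=m-1$ tunnels.

Let $Z_j$ be the exterior in $Z$ of $\bigcup_{i\ge j}(v_i\cup t_i)$, so that $Z_{m+1}=Z$. The vertical annulus from $v_j$ down to $P\times I$ misses $v_i\cup t_i$ for all $i>j$. Cut open along $t_j$, it is a properly embedded disc in $Z_j$. Cutting $Z_j$ along this disc gives a copy of $Z_{j+1}$. By descending induction, $Z_5$ is a handlebody.

So $E(n)_p$ has an efficient trisection of genus $m$. By Theorem B it is gem-induced, and $\mathcal G(E(n)_p)=2m$.

Finally, $E(2)_p$ is homeomorphic to K3 for odd $p$, and it has exactly $p$ Seiberg–Witten basic classes ([FS]; [GS, §3.3]). These manifolds are therefore pairwise non-diffeomorphic. ∎

## 6. Proof of Theorem D

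Choose a gem with $\rho=\mathcal G(M)$. After cancelling 1-dipoles, we may assume it is a crystallization. Let $K$ be its complex, and put
$$C=K_{02}\cup K_{24}\cup K_{41}\cup K_{13}\cup K_{30}.$$
This graph has five vertices. By (2), it has at most $5(\rho+1)$ edges. Each 4-simplex $\sigma$ contains a pentagon $C_\sigma\subset C$ through all five vertices.

**Claim.** *$\pi_1(K)$ is the quotient of $\pi_1(C)$ by the pentagons $C_\sigma$.*

Let $\Pi$ be the edge-path groupoid of $C$ modulo these pentagons. It maps naturally to the edge-path groupoid of $K$. We construct an inverse.

Let $e$ be an oriented edge of $K$, from the vertex labelled $i$ to the vertex labelled $j$, and let $\sigma$ be a 4-simplex containing $e$. The two arcs of $C_\sigma$ from $i$ to $j$ give the same element $w(e,\sigma)\in\Pi$.

Suppose $\sigma'$ is adjacent to $\sigma$ across the facet opposite a label $c\notin\{i,j\}$. The arc that avoids the vertex $c$ lies in this common facet. So $w(e,\sigma)=w(e,\sigma')$. The simplices containing $e$ form a single residue, connected by such adjacencies. Hence $w(e)=w(e,\sigma)$ is independent of $\sigma$.

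The three edges of a triangle lie in a common $\sigma$. Their images compose to a loop in $C_\sigma$, which is trivial in $\Pi$. So $w$ respects the triangle relations. It fixes the edges of $C$, and $w(e)$ is homotopic to $e$ in $K$. This proves the claim.

Use four edges of one pentagon as a spanning tree of $C$. The fifth edge is then trivial in the group. We obtain a presentation with at most $5\rho$ generators, in which each relator has at most five letters and repeats no generator. For given $\rho$ there are finitely many such presentations, once duplicate relators are discarded.

The abelianized relation matrix has rank $r\le5\rho$, and its rows have Euclidean length at most $\sqrt5$. The order of $\operatorname{Tor}H_1(M)$ divides every $r\times r$ minor. Hadamard's inequality, applied to a nonzero minor, gives
$$|\operatorname{Tor}H_1(M)|\le 5^{r/2}\le5^{5\rho/2}.$$

Meier [Me] showed that the spin of the lens space $L(p,1)$ has a $(3;1,1,1)$-trisection. Its fundamental group is $\mathbb Z/p$, so its regular genus is at least $\frac25\log_5p$. Thus $\mathcal G$ is unbounded on manifolds with $g_T\le3$. ∎
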